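# Orientifold T-duality: a sharp existence criterion and the Fourier–Mukai isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study T-duality for affine torus bundles of any rank over an orientifold $B/\!/G$, where $G$ is a Lie group acting properly. Arbitrary graded gerbes are allowed. We prove that a geometric T-dual exists if and only if the flux has at most one leg along the fibres in *real* cohomology. The classical existence theorems need this integrally, and need the grading to be trivial on the fibres. The additional duals have Poincaré bundles of higher rank. We show that the Fourier–Mukai transform is always an equivariant $KK$-equivalence, and hence an isomorphism in twisted equivariant $KR$-theory.

## 1. Introduction

### 1.1 Setting

Let $G$ be a second countable Lie group, possibly disconnected or noncompact, with a continuous homomorphism $\phi:G\to\{\pm1\}$. A subscript $\phi$ on a coefficient group means that $g$ acts by inversion when $\phi(g)=-1$.

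Let $G$ act properly on a space $B$, with $B/G$ connected. We assume that $B$ is second countable, finite-dimensional, locally compact and Hausdorff, with a basis of contractible open sets. Examples are manifolds, and finite $G$-CW complexes for compact $G$.

Let $\pi:X\to B$ be an equivariant affine torus bundle of rank $n$. Thus its structure group is $GL_n(\mathbb Z)\ltimes T^n$, and $G$ acts by fibrewise affine maps. Each fibre $X_b$ is a torsor for $V_b/\Lambda_b$, where $\Lambda$ is a local system of lattices and $V=\Lambda\otimes\mathbb R$. Fix an invariant metric on $V$. Let $Cl_\pm(V)$ be the real Clifford bundles with $c(v)^2=\pm|v|^2$.

A **twist** $\mathcal A$ on $X$ is a locally trivial bundle of graded complex $C^*$-algebras with fibre $\mathcal K(E)$ (*even*) or $\mathcal K(E)\hat\otimes\mathbb Cl_1$ (*odd*), where $E\neq0$ is a separable graded Hilbert space. It carries a continuous $G$-action that is linear or antilinear according to $\phi$. An **equivalence** of twists is an equivariant bundle of graded imprimitivity bimodules. A twist is classified by its parity, its grading class $\alpha\in H^1_G(X;\mathbb Z_2)$ and its flux $h\in H^3_G(X;\mathbb Z_\phi)$.

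We call $(X,\mathcal A)$ a **background**. An isomorphism of backgrounds is an equivariant affine isomorphism over $B$ together with an equivalence of twists. Regarding section algebras as graded real $C^*$-algebras, put
$$KR^j_G(X,\mathcal A)=KO_{-j}\big(C_0(X,\mathcal A)\rtimes G\big).$$
For $G=\mathbb Z_2$ and $\phi=\mathrm{id}$ this is twisted $KR$-theory. For trivial $\phi$ it is twisted equivariant complex $K$-theory. Push-forwards are defined analytically, by fibrewise Dirac operators.

Put $L=\wedge^2\Lambda^*\otimes\mathbb Z_\phi$. In the Leray–Serre filtration of $H^3_G(X;\mathbb Z_\phi)$, the subgroup $F^1$ consists of the classes vanishing on the fibres. The subgroup $F^2$ is the kernel of the natural map
$$o:F^1\to H^1_G(B;L).$$
So $F^2$ consists of the fluxes with at most one leg along the fibres. We use the same notation with real coefficients.

A **classical T-duality** between rank $n$ backgrounds $(X,\mathcal A)$ and $(Y,\mathcal B)$ is an equivalence $\mathcal Q$ between the pullbacks of the twists to $X\times_BY$ that satisfies the usual Poincaré condition [BRS]. This condition says that both twists are non-equivariantly equivalent to constant twists on each fibre, and that the Chern class of the resulting line bundle on $X_b\times Y_b$ has unimodular component in $H^1(X_b;\mathbb Z)\otimes H^1(Y_b;\mathbb Z)$.

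### 1.2 Previous results

Baraglia [B0] treated circle bundles with a free involution, with the orientifold and grading classes pulled back from the base. He proved existence and uniqueness of T-duals, and isomorphisms of twisted cohomology and of conformal Courant algebroids. He conjectured an isomorphism in twisted $KR$-theory and proposed extending the theory to general orientifolds. The strongest related results I know are the following.

* Baraglia [B2] proved that Real affine torus bundles with "affine" graded Real gerbes have classical T-duals. He also proved that the Fourier–Mukai transform of a classical Real T-duality over a compact manifold is an isomorphism. Here $G=\mathbb Z_2$, and the proof uses the classification of Real affine tori.
* Dove and Schick [DS] proved existence, uniqueness and the $K$-theory isomorphism for compact $G$, trivial $\phi$, principal circle bundles and ungraded twists. They left rank $n>1$ open.
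* Gomi, Kubota and Thiang [GKT] proved a Fourier–Mukai isomorphism for twisted crystallographic groups, where $B$ is a point and $G$ is finite. Their §5.4 discusses twists that are nontrivial on the lattice. Particular toroidal orientifolds, including those with discrete $B$-field, are treated in [W, GH, DMR, R].
* Without a group, the classical existence criterion is $h\in F^2$ integrally ([BRS], and [B1] with monodromy). For principal bundles with $o(h)\ne0$, Mathai and Rosenberg [MR] obtain noncommutative duals.

### 1.3 Results

Call a twist **flat** if it is given a lift of the translation action of $V$, compatible with $G$. The lattice then acts on each $\mathcal A_x$ through unitaries that commute up to a bicharacter $\theta$. Call the flat twist **rational** if $\theta$ has finite order. A **flat model** of $\mathcal A$ is a flat twist equivalent to $\mathcal A$.

From a rational flat twist $\mathcal A$, Section 3 constructs a sublattice $S\subset\Lambda$ of finite index $d$ and a background $(\hat X,\hat{\mathcal A})$ with
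$$C_0(\hat X,\hat{\mathcal A})\cong C_0(X,\mathcal A)\rtimes V.$$
A **T-dual of index $d$** of a background is a background obtained in this way, up to isomorphism, from a rational flat model. This follows the crossed-product approach of [RR, MR]. Write $Z=X\times_B\hat X$, with projections $p$ and $\hat p$.

**Theorem 1 (existence and uniqueness).** *For any background $(X,\mathcal A)$ the following are equivalent.*

* *(a) The real flux $h_{\mathbb R}$ lies in $F^2$. Equivalently, $h\in F^1$ and $o(h)$ is torsion.*
* *(b) There are an equivariant affine torus bundle $Y\to B$ and a class in $H^3_G(Y;\mathbb R_\phi)$ with the same pullback to $X\times_BY$ as $h_{\mathbb R}$.*
* *(c) $(X,\mathcal A)$ has a T-dual.*

*There is a T-dual of index one if and only if $h\in F^2$ integrally and $\alpha$ vanishes on the fibres. If $H^0_G(B;L)=0$, there is at most one T-dual up to isomorphism. In particular, every background of rank one has a unique T-dual.*

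**Theorem 2 (duality).** *Let $(\hat X,\hat{\mathcal A})$ be a T-dual of $(X,\mathcal A)$ of index $d$.*

* *(i) $\hat X$ is an equivariant affine torus bundle of rank $n$ with lattice $S^*\otimes\mathbb Z_\phi$.*
* *(ii) There are a twist $\mathcal N$ on $Z$ with $d$-dimensional fibres and an equivalence $\mathcal P:p^*\mathcal A\hat\otimes\mathcal N\simeq\hat p^*\hat{\mathcal A}$.*
* *(iii) $(X,\mathcal A)$ is a T-dual of $(\hat X,\hat{\mathcal A})$, again of index $d$.*
* *(iv) The Dirac operator along $\hat p$, coupled to $\mathcal P$, is invertible in $KKO^G$. Hence the Fourier–Mukai transform is an isomorphism*
$$\hat p_!\big(p^*(\cdot)\otimes\mathcal P\big):\ KR^j_G(X,\mathcal A)\xrightarrow{\ \cong\ }KR^j_G\big(\hat X,\hat{\mathcal A}\hat\otimes Cl_-(V)\big).$$

The Poincaré bundle $\mathcal P$ is a twisted vector bundle with endomorphism algebra $\mathcal N$. The Clifford factor supplies the degree shift by $-n$ and the orientation twist. It is pulled back from $B$, so it can be moved to the other side.

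**Theorem 3 (comparison).** *Up to isomorphism, the classical T-dualities are exactly the T-dualities of index one with their Poincaré bundles. In particular, the Fourier–Mukai transform of every classical T-duality is an isomorphism, for all $G$, $\phi$ and $n$.*

Section 6 extends the Courant algebroid and de Rham isomorphisms of [B0] to these dualities when $G$ is discrete.

There are two advances over the results in §1.2.

1. Theorem 3 contains the isomorphism theorems of [B2] and [DS]. Together with Theorem 1, it settles the higher-rank equivariant case left open in [DS].
2. Theorems 1 and 2 give geometric duals for backgrounds that have no classical dual. This is new even for trivial $G$, where Poincaré bundles of every rank are needed (Example 1).

The criterion is sharp. Condition (b) is the real form of the basic relation $p^*h=\hat p^*\hat h$, so no notion of T-duality retaining that relation applies to more backgrounds.

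The construction in Section 3 is in the spirit of Echterhoff and Rosenberg's analysis of actions with constant Mackey obstruction [ER]. Section 4 adapts Fack and Skandalis's proof of Connes' Thom isomorphism [FS].

## 2. Flat twists

### 2.1 Classification of twists

Let $\Gamma$ be the groupoid with objects $X$ and arrows $(v,g):x\to gx+v$, where $g\in G$ and $v\in V_{g\pi(x)}$. It contains $G\ltimes X$. A flat twist is a twist with a $\Gamma$-action, and a *flat equivalence* is a $\Gamma$-equivariant equivalence. Write $\beta_v:\mathcal A_x\to\mathcal A_{x+v}$ for the action of $v$.

Cohomology of a groupoid means sheaf cohomology of its nerve. An underline denotes a sheaf of continuous sections, and $\mathbb T$ is the circle group. Cohomology with coefficients in the sections of a real vector bundle is computed by continuous cochains. For a proper action it vanishes in positive degrees, by averaging with a cutoff function.

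We use the standard description of the graded Brauer group of a groupoid [KMRW, Tu, M1].

**Fact A.** *For $\mathcal G=G\ltimes X$ or $\Gamma$, equivalence classes of twists over $\mathcal G$ of a given parity correspond bijectively and naturally to pairs*
$$(\alpha,\kappa)\in H^1(\mathcal G;\mathbb Z_2)\times H^2(\mathcal G;\underline{\mathbb T}_\phi).$$
*The class $\kappa$ is additive under $\hat\otimes$ up to torsion. It is exactly additive if one factor is trivially graded.*

We recall the correspondence. Write an even twist as $\mathcal K(E_i)$ over an open cover. The homogeneous unitaries or antiunitaries $E_j\to E_i$ implementing the arrows form an extension of the cover groupoid by $\mathbb T_\phi$. Its class is $\kappa$, and $\alpha$ records the degrees. Every graded extension occurs, through its stabilised regular representation. An isomorphism of graded extensions glues the local bimodules $\mathcal K(E_i',E_i)$ to an equivalence. For an odd twist, use the invariants of its product with a fixed real Clifford algebra on one generator.

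The flux $h$ is the Bockstein of $\kappa$. For $G\ltimes X$ it determines $\kappa$, by properness.

### 2.2 The commutator

Let $\mathcal A$ be flat and $x\in X_b$. Every graded automorphism of $\mathcal A_x$ is graded-inner. So for $\lambda\in\Lambda_b$ there is a homogeneous unitary multiplier $u_\lambda$, unique up to a scalar, such that
$$\beta_\lambda(t)=(-1)^{|u_\lambda||t|}\,u_\lambda tu_\lambda^*.$$
Define
$$a(\lambda)=|u_\lambda|,\qquad u_\lambda u_\mu=\theta(\lambda,\mu)\,u_\mu u_\lambda .$$
Transport by $\beta$ shows that these depend only on $b$. The alternating bicharacter $\theta$ belongs to the group $\Theta$ of continuous invariant sections of $\mathrm{Hom}(\wedge^2\Lambda,\mathbb T_\phi)$.

For an even twist with grading operator $\epsilon$, the ordinary implementers are $u_\lambda\epsilon^{a(\lambda)}$. They have the same degrees and commutators as the $u_\lambda$. Tensoring with a constant Clifford algebra changes neither $a$ nor $\theta$. Thus, in both parities, $a$ is the restriction of $\alpha$ to $\Lambda_b$, and $\theta$ is the antisymmetrisation of the restriction of $\kappa$.

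Let $\Omega^q$ be the space of continuous invariant sections of $\wedge^qV^*\otimes\mathbb R_\phi$. The exponential sequence on $B$ gives an exact sequence
$$\Omega^2\xrightarrow{\ \omega\mapsto e^{2\pi i\omega}\ }\Theta\xrightarrow{\ \delta\ }H^1_G(B;L).\tag{1}$$

For $\omega\in\Omega^2$, define a real cocycle on $\Gamma$ by
$$m_\omega\big((v_1,g_1),(v_2,g_2)\big)=\tfrac12\,\omega(v_1,g_1v_2).$$
Let $\mathcal H_\omega=\pi^*L^2(V)$, with its natural linear or antilinear $G$-action, and let $v$ act by
$$(T_v\psi)(w)=e^{\pi i\omega(v,w)}\psi(w-v).$$
This is a projective action of $\Gamma$ with multiplier $e^{2\pi im_\omega}$, and it restricts to an honest action of $G$. Therefore
$$\mathcal A_\omega=\mathcal A\otimes\mathcal K(\mathcal H_\omega)$$
is another flat model of $\mathcal A$. Its commutator is $\theta e^{2\pi i\omega}$.

### 2.3 The cohomology of $\Gamma$

**Lemma 4.**

1. *Restriction $H^*(\Gamma;\mathcal F)\to H^*_G(X;\mathcal F)$ is an isomorphism for $\mathcal F=\mathbb Z_2$ and $\mathcal F=\mathbb Z_\phi$.*
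2. *$H^q(\Gamma;\underline{\mathbb R}_\phi)\cong\Omega^q$, and $[m_\omega]$ corresponds to $\omega$.*
3. *There is an exact sequence*
$$\Omega^2\to H^2(\Gamma;\underline{\mathbb T}_\phi)\to F^1\to0.\tag{2}$$
4. *A flat twist with flux $h$ and commutator $\theta$ satisfies $o(h)=\pm\delta\theta$, with a universal sign.*

*Proof.* The nerve of $\Gamma$ is the diagonal of the bisimplicial space $G^i\times(V\ltimes X)^{(j)}$. Hence $\Gamma\to G\ltimes B$ has a Leray spectral sequence
$$H^i(G\ltimes B;R^q\mathcal F)\Rightarrow H^{i+q}(\Gamma;\mathcal F),$$
where $R^q\mathcal F$ is the sheaf associated with $U\mapsto H^q(V\ltimes X|_U;\mathcal F)$.

Let $\mathcal F$ be one of $\mathbb Z_2,\mathbb Z_\phi,\underline{\mathbb R}_\phi,\underline{\mathbb T}_\phi$, and let $U\subset B$ be open and contractible. Then $\mathcal F$ has no higher cohomology on $U$. A section of $X|_U$ gives a Morita equivalence between $V\ltimes X|_U$ and the bundle of groups $U\times\Lambda_b$. Antisymmetrising cocycles on $\Lambda_b$ therefore gives
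$$R^q\mathcal F=\mathrm{Hom}(\wedge^q\Lambda,\mathcal F).\tag{3}$$
The same computation applies over each $G^i\times B$.

For discrete coefficients, (3) is the cohomology of the torus fibre. Restriction to $G\ltimes X$ is then an isomorphism onto the Leray–Serre spectral sequence. This proves 1 and identifies the filtrations.

For $\underline{\mathbb R}_\phi$, the terms with $i>0$ vanish by properness. The antisymmetrisation of $m_\omega$ is $\omega$. This proves 2.

The map $H^3(\Gamma;\mathbb Z_\phi)\to\Omega^3$ is restriction to the fibres. The cohomology of a torus is torsion-free, so its kernel is $F^1$. The exponential sequence on $\Gamma$ now gives 3.

For 4, represent the derived direct images of $\mathbb Z_\phi,\underline{\mathbb R}_\phi,\underline{\mathbb T}_\phi$ by a short exact sequence of complexes
$$0\to K_{\mathbb Z}\to K_{\mathbb R}\to K_{\mathbb T}\to0 .$$
By (3), the connecting maps between their cohomology sheaves vanish. So the truncations $\tau_{\le2}$ also form a short exact sequence. It maps to the short exact sequence of second cohomology sheaves, which is the sequence defining (1).

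The class $\kappa$ lies in $\mathbb H^2(K_{\mathbb T})=\mathbb H^2(\tau_{\le2}K_{\mathbb T})$ and maps to $\theta$. Its coboundary is $h\in\mathbb H^3(\tau_{\le2}K_{\mathbb Z})=F^1$, which maps to $o(h)$. Naturality of coboundaries gives 4. ∎

**Proposition 5.** *Let $\mathcal A$ be a twist with flux $h$.*

1. *It has a flat model if and only if $h\in F^1$.*
2. *It has a flat model with $\theta=1$ if and only if $h\in F^2$.*
3. *The following are equivalent: $\mathcal A$ has a rational flat model; $h\in F^1$ and $o(h)$ is torsion; $h_{\mathbb R}\in F^2$.*
4. *If $H^0_G(B;L)=0$, any two rational flat models are flatly equivalent.*

*Proof.* Statement 1 follows from Fact A and parts 1 and 3 of Lemma 4.

Suppose $h\in F^1$. By (1), part 4 of Lemma 4 and the construction of $\mathcal A_\omega$, the commutators of flat models are exactly the solutions $\theta\in\Theta$ of $\pm\delta\theta=o(h)$. This proves 2.

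If a solution has finite order, then $o(h)$ is torsion, and this implies $h_{\mathbb R}\in F^2$. Conversely, suppose $h_{\mathbb R}\in F^2$. Then $h\in F^1$, and $o(h)$ vanishes with coefficients in the local system $L\otimes\mathbb R$. The local system $L\otimes\mathbb Q$ is a direct summand of $L\otimes\mathbb R$, so $o(h)$ vanishes rationally. Hence it is the coboundary of an invariant section of $L\otimes\mathbb Q/\mathbb Z$. That section has finite order, since $B/G$ is connected. This proves 3.

Two flat models have the same parity and the same $\alpha$. By (2), their classes $\kappa$ differ by the image of some $\omega\in\Omega^2$. If both are rational, then $e^{2\pi i\omega}$ has finite order, so a nonzero multiple of $\omega$ lies in $H^0_G(B;L)$. If this group vanishes then $\omega=0$, and Fact A gives 4. ∎

## 3. Construction of the dual

Let $\mathcal A$ be a rational flat twist. Then $a$ and $\theta$ are locally constant, so
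$$S=\{\lambda\in\Lambda:\ a(\lambda)=0,\ \theta(\lambda,\cdot)=1\}$$
is an invariant local system of constant finite index $d$ in $\Lambda$. Normalise Haar measure on $V_b$ so that $X_b$ has volume one.

### 3.1 The dual torus bundle

For $\lambda\in S_b$, the unitary $u_\lambda$ is even and commutes with every $u_\mu$. It is therefore fixed by every $\beta_\mu$. So it extends to a *parallel*, that is $\beta$-invariant, unitary multiplier of $\mathcal A|_{X_b}$.

Let $\hat X_b$ be the set of homomorphisms $\xi$ from $S_b$ to the parallel even unitary multipliers such that $\mathrm{Ad}\,\xi(\lambda)=\beta_\lambda$. Choosing the $u_\lambda$ on a basis of $S_b$ gives such a $\xi$. Any two differ by a character of $S_b$.

The $u_\lambda$ can be chosen continuously along a local section of $X$. Hence $\hat X=\bigcup_b\hat X_b$ is an affine torus bundle. The group acts on it by $(g\xi)(g\lambda)=g(\xi(\lambda))$. Put $\hat V=V^*\otimes\mathbb R_\phi$, acting by
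$$(\xi+k)(\lambda)=e^{2\pi ik(\lambda)}\xi(\lambda).$$
These actions are compatible, and the lattice is $S^*\otimes\mathbb Z_\phi$. This proves Theorem 2(i).

### 3.2 The twist $\mathcal N$

For $x,y\in X_b$ and $\xi\in\hat X_b$, let $M_\xi(y,x)$ be the space spanned by symbols $tU_v$, where $t\in\mathcal A_y$ and $x+v=y$. The symbols are linear in $t$ and satisfy
$$tU_{v+\lambda}=t\,\xi(\lambda)\,U_v\qquad(\lambda\in S_b).\tag{4}$$
This space is a direct sum of $d$ copies of $\mathcal A_y$. Declare $U_v$ to be even, and define composition and adjoints by
$$(tU_v)(t'U_{v'})=t\beta_v(t')U_{v+v'},\qquad (tU_v)^*=\beta_{-v}(t^*)U_{-v}.$$
These respect (4), because $\xi(\lambda)$ is parallel and implements $\beta_\lambda$. Put $\mathcal M_{x,\xi}=M_\xi(x,x)$.

The multiplier $w_\lambda=u_\lambda^*U_\lambda$ of $\mathcal M_{x,\xi}$ has degree $a(\lambda)$ and graded-commutes with $\mathcal A_x$. It is a scalar when $\lambda\in S_b$. Moreover
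$$w_\lambda w_\mu=(-1)^{a(\lambda)a(\mu)}(u_\lambda u_\mu)^*U_{\lambda+\mu},$$
so that
$$w_\lambda w_\mu=\theta(\lambda,\mu)^{-1}w_\mu w_\lambda.\tag{5}$$
The span $\mathcal N_{x,\xi}$ of the $w_\lambda$ is independent of choices. It is a twisted group algebra of $\Lambda_b/S_b$, of dimension $d$, and
$$\mathcal M_{x,\xi}=\mathcal A_x\hat\otimes\mathcal N_{x,\xi}.$$

By (5) and the definition of $S$, the even part of the centre of $\mathcal N_{x,\xi}$ is $\mathbb C$. A finite-dimensional graded $C^*$-algebra with this property has either one matrix block or two blocks exchanged by the grading. So $\mathcal N_{x,\xi}$ is a graded matrix algebra $M_r(\mathbb C)$, or is $M_r(\mathbb C)\otimes\mathbb Cl_1$.

Locally on $Z$, choose a basis $e_i$ of $\Lambda$ such that suitable multiples $n_ie_i$ form a basis of $S$. Choose the $w_{e_i}$ continuously and rescale them so that $w_{e_i}^{n_i}=1$. These generators have constant degrees and relations, so $\mathcal N$ is locally trivial. Thus $\mathcal N$ and $\mathcal M=p^*\mathcal A\hat\otimes\mathcal N$ are twists on $Z$.

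### 3.3 The dual twist and the Poincaré bundle

Let $\mathcal P_{x,\xi}$ be the completion of the space of continuous sections $y\mapsto s(y)\in M_\xi(x,y)$ over $X_b$, for the left $\mathcal M_{x,\xi}$-valued inner product $\int s(y)s'(y)^*\,dy$. Continuous kernels $K(y,z)\in M_\xi(y,z)$ act on the right by
$$(sK)(z)=\int s(y)K(y,z)\,dy .$$
Let $\hat{\mathcal A}_\xi$ be the completion of the algebra of kernels in the operator norm. It does not depend on $x$, because left multiplication by $U_v$ is an isometric bijection $\mathcal P_{x,\xi}\to\mathcal P_{x+v,\xi}$ commuting with the kernels.

Choose a fundamental parallelepiped $\Delta\subset V_b$. Send $s$ to the function $v\mapsto s(x+v)U_v$ on $\Delta$, and send $K$ to the kernel $U_{-v}K(x+v,x+v')U_{v'}$. This gives identifications
$$\mathcal P_{x,\xi}\cong\mathcal M_{x,\xi}\otimes L^2(\Delta),\qquad \hat{\mathcal A}_\xi\cong\mathcal M_{x,\xi}\otimes\mathcal K(L^2(\Delta)).\tag{6}$$
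Hence $\mathcal P_{x,\xi}$ is an imprimitivity bimodule. Its right inner product is the kernel $s(y)^*s'(z)$.

Topologise both bundles by the jointly continuous families of sections and kernels. Then (6), together with local sections of $X$, gives local trivialisations. The construction is canonical, so $G$ acts continuously. Thus $\hat{\mathcal A}$ is a twist and $\mathcal P:\mathcal M\simeq\hat p^*\hat{\mathcal A}$ is an equivalence. This proves Theorem 2(ii).

The maps $U_v$ make $\mathcal P$ flat along the fibres of $\hat p$. By (4),
$$\text{the holonomy of }\mathcal P|_{X_b\times\{\xi\}}\text{ around }\lambda\in S_b\text{ is }\xi(\lambda).\tag{7}$$

### 3.4 Crossed products

A **$V$-algebra** is a separable graded complex $C_0(B)$-algebra $A$ with two compatible continuous actions: an action of $G$, linear or antilinear according to $\phi$, and a fibrewise action $\beta$ of $V$.

Over an open set where $V$ is trivial, $A\rtimes V$ is the ordinary crossed product by $\mathbb R^n$. It is a $\hat V$-algebra under the dual action $U_v\mapsto e^{-2\pi ik(v)}U_v$. On the Hilbert $A$-module $L^2(V,A)$ put, for $f\in A$,
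$$(f\psi)(w)=\beta_{-w}(f)\psi(w),\quad (U_v\psi)(w)=\psi(w-v),\quad (\hat U_k\psi)(w)=e^{-2\pi ik(w)}\psi(w).$$
Takai duality [Ta], applied locally over $B$, says that these formulas give an isomorphism
$$(A\rtimes V)\rtimes\hat V\cong\mathcal K\big(L^2(V,A)\big).\tag{8}$$
The $G$-action is implemented by $(g\psi)(w)=g(\psi(g^{-1}w))$. The double dual action is implemented by $(R_v\psi)(w)=\beta_v(\psi(w+v))$. So (8) is a Morita equivalence of $V$-algebras.

The formula for the dual action also maps $M_\xi$ to $M_{\xi+k}$. It therefore makes $\hat{\mathcal A}$ a flat twist on $\hat X$.

**Lemma 6.** *$C_0(X,\mathcal A)\rtimes V\cong C_0(\hat X,\hat{\mathcal A})$ as $\hat V$-algebras.*

*Proof.* Send a compactly supported element $\int f(v)U_v\,dv$ to the family of kernels
$$K_\xi(y,z)=\sum_{v:\ z+v=y}f(v)(y)\,U_v .$$
This is an equivariant $C_0(B)$-linear $*$-homomorphism. It suffices to show that it extends to an isomorphism over each $b\in B$.

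The algebra $C(X_b,\mathcal A)$ is induced from the $\Lambda_b$-algebra $\mathcal A_x$. By Green's imprimitivity theorem [Gr], the same formula without relation (4), followed by the coordinates used in (6), gives
$$C(X_b,\mathcal A)\rtimes V_b\cong(\mathcal A_x\rtimes\Lambda_b)\otimes\mathcal K(L^2(\Delta)).$$
Fix $\xi_0\in\hat X_b$. The central unitaries $\xi_0(\lambda)^*U_\lambda$, for $\lambda\in S_b$, make $\mathcal A_x\rtimes\Lambda_b$ a $C(\hat X_b)$-algebra. Its fibre at $\xi$ is the quotient by (4), namely $\mathcal M_{x,\xi}$. By (6), our map is $C(\hat X_b)$-linear and is an isomorphism on every fibre. Hence it is an isomorphism. ∎

The points of $X$ are the maximal graded ideals of $C_0(X,\mathcal A)$. A Morita equivalence of $V$-algebras between the section algebras of two flat twists therefore induces a homeomorphism over $B$ commuting with $G$ and with translations. It thus gives an isomorphism of backgrounds. By Lemma 6, **flatly equivalent rational twists have isomorphic duals**.

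*Proof of Theorem 2(iii).* For $k\in\Lambda_b^*$, the dual action multiplies $K(y,z)$ by $e^{-2\pi ik(y-z)}$. This is conjugation by the function $y\mapsto e^{-2\pi ik(y-x)}$ on $X_b$, for any fixed $x$. These functions commute. So the commutator of $\hat{\mathcal A}$ is trivial on the finite-index subgroup $\Lambda^*\subset S^*$, and $\hat{\mathcal A}$ is rational.

By Lemma 6 and (8), the dual of $(\hat X,\hat{\mathcal A})$ is isomorphic to $(X,\mathcal A)$, compatibly with translations. If $\hat S\subset S^*$ is the sublattice attached to $\hat{\mathcal A}$, it follows that $\hat S^*=\Lambda$. The index is therefore $[S^*:\Lambda^*]=d$. ∎

## 4. The Fourier–Mukai transform

Regard $V$-algebras as real $C^*$-algebras, so that $G$ acts by ordinary automorphisms. We work in Kasparov's $C_0(B)$-linear, $G$-equivariant real $KK$-theory [K2]. Clifford bundles are tensored fibrewise over $\mathbb R$.

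Let $A$ be a $V$-algebra and $\hat A=A\rtimes V$. Put $\nabla_v=-\frac{d}{dt}U_{tv}|_{t=0}$. On $\hat A\hat\otimes Cl_-(V)$, viewed as a module over itself, define
$$D=\sum_j\nabla_{e_j}\hat\otimes c(e_j),$$
where $e_j$ is a local orthonormal frame.

This operator is the image of the unbounded multiplier $k\mapsto2\pi i\,c(k)$ of $C_0(V^*)\hat\otimes Cl_-(V)$. So it is odd, regular and self-adjoint, and $f(1+D^2)^{-1}$ is compact for $f\in A$. Its defining formula shows that it is $G$-invariant. Its commutator with $f$ is bounded when $f$ is $\beta$-smooth and compactly supported over $B$. Hence it defines a class
$$\tau_A:\ A\to\hat A\hat\otimes Cl_-(V).$$

Apply the same construction to the $\hat V$-algebra $\hat A$. Using the metric to identify $V^*$ with $V$, the rule $c(k)\mapsto-i\,c(k)$ gives an isomorphism
$$A\hat\otimes Cl_-(\hat V)\cong A\hat\otimes Cl_+(V).$$
It is equivariant, because $g$ multiplies $i$ by $\phi(g)$. Under this isomorphism and the Morita equivalence (8), $\tau_{\hat A}$ becomes the class
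$$\sigma_A:\ \hat A\to A\hat\otimes Cl_+(V)$$
of multiplication by $2\pi c(w)$ on $L^2(V,A)\hat\otimes Cl_+(V)$.

Both $\tau$ and $\sigma$ are natural for surjective morphisms of $V$-algebras, directly at the level of cycles. Their formulas also make sense for the algebra $\mathbb R$ with trivial action. There they are, after Fourier transform, the Bott and Dirac elements of the Real space $\mathbb R^n$ with involution $-1$.

**Fact B** (Kasparov's Bott periodicity [K1, §5]; see also [M2]). *Let $C^*_{\mathbb R}(\mathbb R^n)$ be the real group $C^*$-algebra. The Bott and Dirac elements, which lie in*
$$KKO^{O(n)}\big(\mathbb R,\ C^*_{\mathbb R}(\mathbb R^n)\hat\otimes Cl_-(\mathbb R^n)\big)\quad\text{and}\quad KKO^{O(n)}\big(C^*_{\mathbb R}(\mathbb R^n),\ Cl_+(\mathbb R^n)\big),$$
*are invertible.*

**Proposition 7.** *$\tau_A$ is invertible for every $V$-algebra $A$.*

*Proof.* Suppose first that $\beta$ is trivial. Then $\tau_A$ and $\sigma_A$ are obtained from the elements in Fact B by tensoring with the pullback of $A$ to the orthonormal frame bundle of $V$ and taking $O(n)$-invariants. These operations preserve Kasparov products [K2, §§2–3]. So both classes are invertible.

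In general, consider the product
$$x_A=\tau_A\otimes(\sigma_A\hat\otimes1):\ A\to A\hat\otimes Cl_+(V)\hat\otimes Cl_-(V).$$
Make $C([0,1],A)$ a $V$-algebra by $(\beta_vf)(s)=\beta_{sv}(f(s))$. Evaluation at $0$ is a surjective morphism onto $A$ with the trivial action. Evaluation at $1$ is a surjective morphism onto $A$ with the given action. After forgetting the $V$-actions, these maps are homotopic $G$-equivariant homotopy equivalences over $B$. By naturality, $x_A$ equals the corresponding class for the trivial action, so it is invertible.

It follows that $\sigma_A\hat\otimes1$ has a left inverse for the Kasparov product. Applying the same argument to $\hat A$ shows that $\tau_{\hat A}$ has a right inverse. Hence so do $\sigma_A$ and $\sigma_A\hat\otimes1$. Thus $\sigma_A\hat\otimes1$ is invertible, and therefore so is $\tau_A$. ∎

*Proof of Theorem 2(iv).* Take $A=C_0(X,\mathcal A)$, and identify $\hat A$ with $C_0(\hat X,\hat{\mathcal A})$ by Lemma 6. Let $\mathcal E$ be the Hilbert $\hat A$-module of sections of $\mathcal P$ that are $L^2$ along $\hat p$.

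Send a family of kernels $K$ to the section $(x,\xi)\mapsto K_\xi(x,\cdot)$ of $\mathcal P$. This preserves inner products, since
$$\int K(x,y)^*K'(x,z)\,dx=(K^*K')(y,z).$$
The compactly supported sections so obtained are dense in each fibre of $\mathcal P$ and are closed under multiplication by $C_c(Z)$. So the map extends to an equivariant unitary $\hat A\cong\mathcal E$.

This unitary respects the left action of $A$ and carries $U_v$ to parallel transport in $\mathcal P$. Hence it carries $\nabla$ to the flat connection, and $D$ to the fibrewise Dirac operator coupled to $\mathcal P$. This coupled operator represents $\hat p_!(p^*(\cdot)\otimes\mathcal P)$. It is invertible by Proposition 7. Kasparov's descent homomorphism [K2, §3] preserves invertibility and gives the isomorphism of $KR$-groups. ∎

## 5. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Proposition 5 shows that the two forms of (a) agree and that (a) implies (c).

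Assume (c). The twist $\mathcal N$ has finite-dimensional fibres, so determinants of the local implementers trivialise a positive multiple of its class $\kappa$. By Theorem 2(ii) and Fact A, $p^*h-\hat p^*\hat h$ is torsion, where $\hat h$ is the flux of $\hat{\mathcal A}$. This gives (b).

Assume (b). For $q>0$, pullback embeds $H^q(X_b;\mathbb R)$ and $H^q(Y_b;\mathbb R)$ as distinct Künneth summands of the local system $H^q(X_b\times Y_b;\mathbb R)$. Taking $q=3$ shows that both classes vanish on the fibres. Taking $q=2$ and using naturality of $o$ shows that $o(h_{\mathbb R})=0$. This gives (a).

The index is one exactly when $a=0$ and $\theta=1$. So the criterion for index one follows from part 2 of Proposition 5. Uniqueness follows from part 4 of that proposition and §3.4. For $n=1$ we have $L=0$, and every class lies in $F^2$. ∎

For Theorem 3 we must make an arbitrary equivalence flat.

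**Lemma 8.** *Let $\mathcal Q$ be a $G$-equivariant equivalence between flat twists $\mathcal A$ and $\mathcal A'$. For some $\omega\in\Omega^2$, the equivalence $\mathcal Q\otimes\mathcal H_\omega:\mathcal A_\omega\simeq\mathcal A'$ can be made flat.*

*Proof.* For an arrow $\gamma:x\to y$ of $\Gamma$, consider the even isometric bijections $\mathcal Q_x\to\mathcal Q_y$ compatible with the action of $\gamma$ on both twists. After identifying the algebras by $\gamma$, the two bimodules differ by a graded line. This line is even over $G\ltimes X$, and hence everywhere by continuity. So the bijections form a circle bundle over the arrows of $\Gamma$.

Each space of composable arrows of $\Gamma$ is a vector bundle over the corresponding space for $G\ltimes X$. The section given by the $G$-action therefore extends to all arrows. Its multiplier is $e^{2\pi im}$ for a unique continuous real cochain $m$ vanishing on $G\ltimes X$. The coboundary of $m$ is integer-valued and vanishes on the zero section, so $m$ is a cocycle.

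By Lemma 4, $m=-m_\omega+\partial r$ for some $\omega$ and some continuous real cochain $r$. The restriction of $r$ to $G\ltimes X$ is a cocycle, and hence a coboundary by properness. Subtracting the corresponding coboundary on $\Gamma$, we may assume that this restriction is zero.

Multiplying the section by $e^{-2\pi ir}$ now gives a projective action with multiplier $e^{-2\pi im_\omega}$ that extends the $G$-action. Its tensor product with $\mathcal H_\omega$ is an honest action. ∎

*Proof of Theorem 3.* Let $\mathcal Q$ be a classical T-duality between $(X,\mathcal A)$ and $(Y,\mathcal B)$. Since $h\in F^1$, we may assume that $\mathcal A$ is flat.

*Step 1: make $\mathcal Q$ flat.* View $X\times_BY$ as an affine torus bundle over $Y$. The pullback of $\mathcal A$ is flat. The pullback of $\mathcal B$ is tautologically flat, with trivial $a$ and $\theta$.

Lemma 8, applied over $Y$, gives a form $\omega$ and a flat equivalence. Flat equivalences preserve $a$ and $\theta$, so $a=0$ and $\theta e^{2\pi i\omega}=1$. Since $\theta$ depends only on $b$ and $Y_b$ is connected, $\omega$ is pulled back from $B$. Replacing $\mathcal A$ by $\mathcal A_\omega$, we may assume that $S=\Lambda$ and that $\mathcal Q$ is flat.

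*Step 2: identify $Y$ with $\hat X$.* The holonomy of $\mathcal Q|_{X_b\times\{y\}}$ around $\lambda$ is an even unitary map of right modules. It is therefore a parallel multiplier of $\mathcal A$ implementing $\beta_\lambda$. This defines a continuous equivariant map $f:Y\to\hat X$ over $B$.

Trivialise $\mathcal A|_{X_b}$ flatly using $\mathcal Q|_{X_b\times\{y_0\}}$, and choose a trivialisation of $\mathcal B|_{Y_b}$. Then $\mathcal Q$ becomes a line bundle that is flat along $X_b$, with holonomy character $f(y)f(y_0)^{-1}$. Its degree on the product of a loop $\lambda$ in $X_b$ and a loop in $Y_b$ is, up to sign, the winding number of this character evaluated at $\lambda$. So the mixed component of its Chern class is
$$\pm f_*:H_1(Y_b;\mathbb Z)\to\Lambda_b^*.$$
This component does not depend on the trivialisations. By the Poincaré condition, $f_*$ is an isomorphism.

Write $f=f_0+\eta$, where $f_0$ is fibrewise affine and $\eta:Y\to\hat V$ has mean zero on each fibre. This decomposition is continuous and unique, hence equivariant. Multiply the action of $v$ on $\mathcal Q|_{X_b\times\{y\}}$ by $e^{-2\pi i\eta(y)(v)}$. This changes only the flat structure of $\mathcal Q$, and it replaces $f$ by the affine isomorphism $f_0$. Use $f_0$ to identify $Y$ with $\hat X$.

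*Step 3: identify the kernels.* By (7), $\mathcal P$ and $\mathcal Q$ now have the same holonomy. So
$$\mathcal P^{-1}\otimes_{\mathcal A}\mathcal Q:\hat p^*\hat{\mathcal A}\simeq\hat p^*\mathcal B$$
is flat with trivial holonomy along $\hat p$. It descends to an equivalence $\mathcal R:\hat{\mathcal A}\simeq\mathcal B$, and $\mathcal Q\cong\mathcal P\otimes\hat p^*\mathcal R$, as required.

Conversely, if $d=1$ then $\mathcal N=\mathbb C$ and $\mathcal P$ is an equivalence $p^*\mathcal A\simeq\hat p^*\hat{\mathcal A}$. Its restrictions to $X_b\times\{\xi\}$ and $\{x\}\times\hat X_b$ show that both twists are fibrewise equivalent to constant twists. By (7), its map $f$ is the identity. The computation in Step 2 gives the Poincaré condition. ∎

## 6. Conformal Courant algebroids

Let $G$ be discrete, acting smoothly on a manifold $B$. Call a form on $X$ *torus-invariant* if it is invariant under locally constant translations. Let $H$ be a closed torus-invariant 3-form with $g^*H=\phi(g)H$.

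Following [B0, §2.7], the associated conformal Courant algebroid consists of the torus-invariant sections of $TX\oplus T^*X$, with the $H$-twisted bracket and the action $g(v,\eta)=(g_*v,\phi(g)g_*\eta)$. The twisted de Rham complex is that of [B0, §2.4], formed from $G$-invariant forms with flat line bundle $\mathbb R_\phi$.

**Corollary 9.** *For every T-dual pair, the real fluxes have torus-invariant representatives $H,\hat H$ whose conformal Courant algebroids are isomorphic. Their twisted de Rham complexes of torus-invariant forms are also isomorphic, with degree shift $-n$ and coefficients twisted by $\det V$.*

*Proof.* Tensor with constant Clifford algebras to make $\mathcal A$ and $\mathcal N$ even, and tensor $\hat{\mathcal A}$ accordingly. Forget the gradings. Then $\mathcal P$ gives a twisted vector bundle of some rank $r>0$. Its determinant is an isomorphism between the $r$-th powers of the two pulled-back gerbes.

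Affine torus bundles, gerbes and gerbe isomorphisms have the same cohomological classification in the smooth and continuous categories. So we may take all of them smooth. Choose $G$-equivariant connections and curvings on the gerbes, and a compatible connection on the determinant. Its curvature, corrected by the curvings and divided by $r$, gives a 2-form $\Psi$ on $Z$ with
$$d\Psi=p^*H-\hat p^*\hat H,\qquad g^*\Psi=\phi(g)\Psi .$$
Average all three forms over the tori.

By (7), multiplying $\xi$ by a character $\chi$ multiplies the holonomy of the determinant around $\lambda\in S$ by $\chi(\lambda)^r$. The winding-number computation in §5 then shows that $\Psi$ restricts on $V\times\hat V$ to plus or minus the duality pairing. In particular this restriction is nondegenerate.

Locally over $B$, these are the hypotheses of the T-duality theorems in [CG, §§2–3]. Those theorems give the isomorphism of complexes $\rho\mapsto\int_{\hat p}e^\Psi\wedge p^*\rho$ and the isomorphism of Courant algebroids
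$$v+\eta\mapsto\hat p_*\tilde v+p^*\eta-\iota_{\tilde v}\Psi,$$
where $\tilde v$ is the unique lift of $v$ for which the 1-form part descends to $\hat X$. These canonical formulas glue. They respect the twisted $G$-actions because $g^*\Psi=\phi(g)\Psi$. ∎

We do not compare this isomorphism with Theorem 2(iv) through a Chern character.

## 7. Backgrounds with no classical dual

**Example 1: every rank is needed.** Let $G$ be trivial and $B=S^1$, and fix $N\ge2$. Let $X$ be the mapping torus of the automorphism of $T^3$ given by multiplication by $t$ on
$$\Lambda_b=\mathbb Z[t]/(t^3+Nt-1).$$
The determinant is one, so $L\cong\Lambda$. Hence $H^0(B;L)=0$ and $H^1(B;L)=\mathbb Z/N$. Since the base is a circle, $o:F^1\to\mathbb Z/N$ is an isomorphism.

Take an ungraded twist whose flux generates $F^1$. By Theorems 1 and 3, it has no classical dual but has a unique T-dual. The map $H^0(B;L\otimes\mathbb Q/\mathbb Z)\to H^1(B;L)$ is injective, so $\theta$ has order $N$. In a suitable basis,
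$$\theta=\exp\big(2\pi i\,m\,e^1\wedge e^2/N\big),\qquad\gcd(m,N)=1.$$
Thus $d=N^2$, and the Poincaré bundle has rank $N$. The cubic is irreducible, so there is no proper nonzero invariant subtorus along which to dualise in stages.

**Example 2: all orientifold circle bundles.** Let $X_0\to M$ be a circle bundle with an orientifold class $\epsilon\in H^1(X_0;\mathbb Z_2)$ and any $\epsilon$-twisted graded gerbe. Let $X$ be the double cover defined by $\epsilon$, with $G=\mathbb Z_2$ and $\phi=\mathrm{id}$.

If $\epsilon$ comes from $M$, then $X$ is a circle bundle over a double cover of $M$. Otherwise $X$ is a circle bundle over $M$ itself, with $G$ acting trivially on $M$. In both cases there is a unique T-dual, and the $KR$-groups are isomorphic. This removes both pullback hypotheses of [B0].

If the grading is nontrivial on the fibres of $X$, then $S=2\Lambda$ and $\mathcal N$ has fibre $\mathbb Cl_1$. There is no classical dual. The twist $\hat{\mathcal A}\hat\otimes Cl_-(V)$ has the same parity as $\mathcal A$. So this duality preserves the parity of degrees, whereas classical circle T-duality reverses it.
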